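\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\swapnumbers

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\I}{\mathbb I}
\newcommand{\D}{\mathsf D}
\newcommand{\Sph}{\mathsf S}
\newcommand{\dS}{\overrightarrow{\mathsf S}^{1}}
\newcommand{\Sp}{\overrightarrow{\mathrm{Sp}}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Timed}{\mathbf{Timed}}
\newcommand{\TIMED}{\mathsf{TIMED}}
\newcommand{\Nat}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Glob}{Glob}
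\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Timed spaces and dihomotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55U35; Secondary 18N40, 18N55, 55P10, 68Q85}
\keywords{directed topology, timed space, clock, globular complex, subdivision, dihomotopy, model category, localization}

\begin{document}
\begin{abstract}
We construct a proper combinatorial simplicial model category of timed spaces over the directed circle which computes dihomotopy. The $\infty$-categorical localization of finite globular complexes over the circle at weak equivalences and globular subdivisions embeds fully faithfully in its homotopy theory. This homotopy theory is freely generated under homotopy colimits by the connected complexes. A finite complex over the circle is dihomotopic to another finite complex if and only if the second one has a regular map to the circle making the two timed spaces weakly equivalent. A homological criterion determines which finite complexes admit such a map; all those without directed loops do. We also answer a question of Gaucher: the minimal model structure generated by the boundary inclusions of the cubes has exactly three homotopy types.
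\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

Two operations on a geometric model of a concurrent program should leave its behavior unchanged. The first replaces the spaces of executions between states by weakly equivalent ones. The second refines the observation by marking new states along existing executions. Gaucher and Goubault introduced globular complexes to express both operations, and obtained \emph{dihomotopy types} by inverting them \cite{GG}. In the current language, a \emph{complex} is a cellular multipointed $d$-space, and the two operations are the \emph{weak equivalences} and the \emph{globular subdivisions}. We call two complexes \emph{dihomotopic} if a finite zigzag of such maps joins them.

Finding a model category for both operations is an old problem of the subject. The model categories of flows and of multipointed $d$-spaces invert only the first. The category of flows has no model structure for weak dihomotopy \cite{nonexistence}, and that paper suggests turning to simplicial presheaves. For Grandis' directed spaces the situation is reversed: subdivisions become isomorphisms, and the difficulty lies in the choice of weak equivalences. Homotopies of directed maps, as used for the model structures of \cite{Kahl,KN}, can contract the directed segment; see the discussion in \cite[Introduction]{subdivisions}. The model structure of \cite{fundamental} keeps the segment, but its weak equivalences are the equivalences of fundamental categories. They do not include the inclusion of a meridian in a two-dimensional globe, which is a weak equivalence of complexes.

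The papers \cite{clockmap,clocks} prepare another setting. A \emph{timed space} is a saturated directed space with a regular map to a fixed clock. Timed spaces form a locally presentable category, in which paths and traces have the same homotopy type and no morphism collapses a directed path. These papers leave open the construction of a meaningful model structure. We construct one over the directed circle $\dS$ and show that it computes dihomotopy.

A \emph{clocked complex} is a complex $A$ with a regular map from its directed space $\Sp(A)$ to $\dS$. Let $\K_f$ be the category of finite clocked complexes, $\K_c$ its full subcategory of connected ones, and $\W$ the class of weak equivalences and globular subdivisions. Localizations are taken in $\infty$-categories.

\begin{theorem*}
The category $\Timed(\dS)$ has a proper combinatorial simplicial model structure with the following properties.
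\begin{enumerate}[label=\textup{(\roman*)}]
\item Every object is fibrant, and $\Sp(A)$ is cofibrant for every $A\in\K_f$.
\item The functor $\Sp$ embeds $\K_f[\W^{-1}]$ fully faithfully in the underlying $\infty$-category. The mapping space from $A$ to $B$ in this localization is the space of directed maps $\Sp(A)\to\Sp(B)$ which commute with the clocks.
\item The underlying $\infty$-category is that of presheaves of spaces on $\K_c[\W^{-1}]$.
\item A complex $A\in\K_f$ and a finite complex $B$ are dihomotopic if and only if $B$ has a clock map for which $\Sp(A)$ and $\Sp(B)$ are weakly equivalent.
\end{enumerate}
\end{theorem*}

Thus dihomotopy, which is defined by zigzags of cell structures, is ordinary homotopy equivalence over the clock. The latter notion mentions neither cells nor states and makes sense for every timed space. Assertion (iii) gives a geometric model for an approach by presheaves of the kind suggested in \cite{nonexistence}. A variant of the model structure satisfies (i), (ii) and (iv) and also makes the realizations of finite precubical sets cofibrant.

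A different model structure was proposed in \cite[Introduction]{clockmap}: the minimal one, in the sense of \cite{Henry}, generated by the boundary inclusions of the cubes. Its geometric content is asked for there. The answer explains why other cofibrations are needed.

\begin{theorem*}
The minimal model structure on $\Timed(\dS)$ generated by the boundary inclusions of the cubes has exactly three homotopy types: the empty space, the point, and the directed circle. The directed segment of length one is weakly equivalent to the circle.
\end{theorem*}

The first theorem has a precise range. A finite complex admits a clock map to $\dS$ exactly when no nonempty sum of execution loops vanishes in rational homology (Proposition~\ref{prop:criterion}). This includes every finite complex without execution loops. The remaining complexes are not covered, and they cannot be covered by substituting the globular clock of \cite{clocks} in our construction (Remark~\ref{rem:globular-clock}). Dihomotopy always refers here to globular subdivisions. It implies the dihomotopy of flows defined in \cite{hocont} by refinements of posets \cite{subdivisions}; we make no claim about the converse.

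The existence of the model structure follows the method of orbits of Elmendorf and of Dwyer and Kan \cite{Elmendorf,DK}. The main work is the computation of the localization. A homotopy over the clock may move a state through infinitely many subdivisions, so it is not a homotopy of maps of complexes. We show that it becomes one locally after a collapse of the target, and we assemble these local descriptions with Lurie's Seifert--van Kampen theorem. The proof of (iv) uses a rigidity argument patterned on Stong's cores of finite spaces \cite{Stong}.

\subsection*{Outline of the paper}

Section~\ref{sec:timed} introduces mapping spaces of timed spaces and recalls natural paths. Section~\ref{sec:minimal} determines the minimal model structure; it is independent of the later sections. Section~\ref{sec:model} constructs model structures over an arbitrary clock and identifies them with categories of presheaves. Section~\ref{sec:complexes} studies clocked complexes and the existence of clock maps. Section~\ref{sec:localization} computes the localization and proves (i)--(iii). Section~\ref{sec:dihomotopy} proves (iv).

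\section{Timed spaces, mapping spaces, and natural paths}
\label{sec:timed}

Let $\Top$ be the category of $\Delta$-generated spaces, with no separation axiom. It is cartesian closed. Its colimits, and its products with finite polyhedra, are the ordinary ones. Sets of maps carry the $\Delta$-kelleyfication of the compact-open topology. We put $\I=[0,1]$ and denote the unit disk and its boundary by $\D^n$ and $\Sph^{n-1}$, with $\Sph^{-1}=\varnothing$. The word \emph{interior} refers to $\D^n\setminus\Sph^{n-1}$.

We follow the terminology of \cite{clocks}. A \emph{directed space} $X$ is a space $|X|$ with a set of directed paths which contains the constant paths and is stable under concatenation and nondecreasing changes of parameter. It is \emph{saturated} if a continuous path is directed whenever one of its nondecreasing surjective reparametrizations is directed. A directed map is \emph{regular} if it takes nonconstant directed paths to nonconstant paths. A \emph{clock} is a directed space which injects continuously into a metric space.

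For a clock $C$, the objects of $\Timed(C)$ are the regular maps $p:X\to C$ with $X$ saturated, and the morphisms are the directed maps over $C$. We write $p$ for every clock map when no confusion can arise. This category is locally presentable, and one may assume that $C$ is saturated \cite[Proposition~4.6 and Theorem~4.8]{clocks}. Coproducts are disjoint unions, and $\id_C$ is then the final object.

Let $\TIMED(X,Y)$ be the space of morphisms from $X$ to $Y$, and put
\[
\Map(X,Y)=\Sing\TIMED(X,Y).
\]
A path in $\TIMED(X,Y)$ is a \emph{homotopy over the clock}.

\begin{lemma}
The simplicial category $\Timed(C)$ is tensored and cotensored.
\end{lemma}
\begin{proof}
Let $K\in\Top$. The timed space $X\otimes K$ has underlying space $|X|\times K$. Its directed paths are the paths $t\mapsto(x(t),k)$ with $x$ directed and $k$ fixed, and its clock map is $(x,k)\mapsto p(x)$. The timed space $Y^K$ has underlying space
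\[
\{(g,c)\in|Y|^K\times|C|\mid pg(k)=c\text{ for all }k\in K\}
\]
and clock map $(g,c)\mapsto c$. A path $(g_t,c_t)$ is directed if $t\mapsto c_t$ and all the paths $t\mapsto g_t(k)$ are directed. Saturation and regularity are checked on these components. The exponential law gives
\[
\Timed(C)(X\otimes K,Y)\cong\Top(K,\TIMED(X,Y))\cong\Timed(C)(X,Y^K).
\]
Apply this to realizations of simplicial sets; realization preserves finite products.
\end{proof}

The \emph{cubical clock} $\dS$ is $\mathbb R/\mathbb Z$, directed by the paths with a nondecreasing lift. Let $X\in\Timed(\dS)$. A \emph{natural path} of length $\ell\geq0$ is a map $\gamma:[0,\ell]\to|X|$ which is directed after linear rescaling and satisfies $p\gamma(t)=p\gamma(0)+t$. We write $|\gamma|=\ell$, and $\gamma\delta$ for $\gamma$ followed by $\delta$. Let $\Nat_X(u,v;\ell)$ be the space of natural paths of length $\ell$ from $u$ to $v$, and put
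\[
\Nat_X(u,v)=\coprod_{\ell>0}\Nat_X(u,v;\ell),\qquad
\Nat^+_X(u,v)=\coprod_{\ell\geq0}\Nat_X(u,v;\ell).
\]
Every nonconstant directed path $\gamma$ is a reparametrization of a unique natural path $\nat(\gamma)$. The map $\nat$ is a homotopy equivalence from the space of nonconstant directed paths from $u$ to $v$ onto $\Nat_X(u,v)$. This is Raussen's naturalization \cite{Raussen}, in the form of \cite[Sections~5--6]{clockmap}. By uniqueness, $\nat$ commutes with morphisms and with concatenation.

\section{A minimal model structure with three homotopy types}
\label{sec:minimal}

Let $\square^n\in\Timed(\dS)$ be the directed $n$-cube, with the sum of the coordinates as clock map. Put
\[
\mathcal I=\{\partial\square^n\hookrightarrow\square^n\mid n\geq0\}.
\]
We write $\inj(\mathcal I)$ for the maps with the right lifting property against $\mathcal I$, and $\cof(\mathcal I)$ for the corresponding cofibrations. The \emph{minimal} model structure is the one with the smallest class of weak equivalences among the model structures with cofibrations $\cof(\mathcal I)$.

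Define the \emph{height} $h(X)$ to be $1$ if there is a morphism $\square^1\to X$, to be $0$ if there is a morphism $\square^0\to X$ but none from $\square^1$, and to be $-1$ otherwise. A morphism $X\to Y$ implies $h(X)\leq h(Y)$. A morphism $\square^n\to X$ with $n\geq1$ implies $h(X)=1$.

\begin{theorem}\label{thm:minimal}
The weak equivalences of the minimal model structure are the morphisms $X\to Y$ with $h(X)=h(Y)$. Its homotopy category is equivalent to the ordered set $\varnothing<\square^0<\dS$.
\end{theorem}
\begin{proof}
We first show that these morphisms are the weak equivalences of a model structure, using \cite[Theorem~2.1.19]{Hovey}. Their class $\mathcal H$ is closed under retracts and has the two-out-of-three property. Put
\[
\mathcal J=\{\square^0\to\square^0\sqcup\square^0\}\cup
\{\square^1\sqcup\partial\square^n\to\square^1\sqcup\square^n\mid n\geq0\}
\subseteq\cof(\mathcal I).
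\]
No $\mathcal J$-cell can be attached to an object of height $-1$, and only isolated points can be attached to an object of height $0$. Hence relative $\mathcal J$-cell complexes belong to $\mathcal H$. Since $\square^0$ and $\square^1$ are cofibrant, $\inj(\mathcal I)\subseteq\mathcal H\cap\inj(\mathcal J)$. Conversely, consider a map in $\mathcal H\cap\inj(\mathcal J)$. In height $-1$ there is no lifting problem against $\mathcal I$. In height $0$ only $n=0$ occurs, and the first map of $\mathcal J$ gives the lift. In height $1$ the other maps of $\mathcal J$ give the lifts. The model structure therefore exists. The objects $\varnothing$, $\square^0$ and $\dS$ are fibrant and cofibrant and represent the three heights. There is one morphism between two of them in increasing order and none in strictly decreasing order. This gives the homotopy category.

Now fix any model structure with cofibrations $\cof(\mathcal I)$. We show that its weak equivalences contain $\mathcal H$. If $h(X)=-1$, then $\varnothing\to X$ belongs to $\inj(\mathcal I)$. If $h(X)=0$, let $X_0$ be the set $p^{-1}(0)$, viewed as a discrete timed space. Both maps $X\leftarrow X_0\to\square^0$ belong to $\inj(\mathcal I)$ and are natural in $X$. The two-out-of-three property settles these two heights.

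For height $1$, we prove the following assertion by induction on $n$.
\begin{quote}
$(R_n)$ Every fibration $F\to F'$ between fibrant objects with $h(F)=1$ has the right lifting property against $\partial\square^n\to\square^n$.
\end{quote}
Let $L_n$ be the directed segment $[0,n]$ with clock map $t\mapsto[t]$. Factor the map $L_n\sqcup\square^n\to L_n$, given by the identity and the coordinate sum, as a relative $\mathcal I$-cell complex $L_n\sqcup\square^n\to B$ followed by a trivial fibration. The cells have dimension at most $n$, because $\square^k$ has no morphism to $L_n$ for $k>n$. The map $L_n\to B$ is a section of a trivial fibration, hence a weak equivalence.

The cofibration $L_n\to L_n\sqcup\partial\square^n$ lifts against every fibration between fibrant objects. For $n=0$ it is an isomorphism. For $n\geq1$, the source of the fibration has height $1$ in any lifting problem, and $(R_k)$ for $k<n$ applies to the cells of $\partial\square^n$. A cofibration with this property is trivial \cite[Lemma~7.14]{JT}. Consequently
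\[
j:L_n\sqcup\partial\square^n\longrightarrow B
\]
is a trivial cofibration.

Every fibrant $F$ of height $1$ receives a morphism $\gamma$ from $L_n$. This is the definition for $n\leq1$; for $n\geq2$, repeat a loop of length one supplied by $(R_1)$. Extending along $j$ shows that every $\partial\square^n\to F$ extends to $\square^n$. Consider now a fibration $q:F\to F'$ as in $(R_n)$ and maps $a:\partial\square^n\to F$, $b:\square^n\to F'$ with $qa=b|_{\partial\square^n}$. The map $(q\gamma,b)$ extends to $B\to F'$, since $F'$ is fibrant of height $1$ and the cells have dimension at most $n$. We obtain a lift
\[
\begin{tikzcd}[column sep=large]
L_n\sqcup\partial\square^n\arrow[r,"{(\gamma,a)}"]\arrow[d,"j"']&F\arrow[d,"q"]\\
B\arrow[r]\arrow[ur,dashed]&F'.
\end{tikzcd}
\]
Its restriction to $\square^n$ proves $(R_n)$.

A fibrant replacement of an object of height $1$ has height $1$, so it maps to the final object $\dS$ by a trivial fibration. All morphisms between objects of height $1$ are therefore weak equivalences.
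\end{proof}

In particular, the realization of every precubical set having an edge is weakly equivalent to the final object in every model structure with these cofibrations.

\section{Model structures over a fixed clock}
\label{sec:model}

In this section $C$ is any clock.

\begin{definition}
A timed space is \emph{linked} if it is nonempty and any two of its points are joined by a finite zigzag of directed paths. Let $\Gamma$ be a set of linked timed spaces, viewed as a full simplicial subcategory of $\Timed(C)$. A morphism $f$ is a \emph{$\Gamma$-equivalence}, respectively a \emph{$\Gamma$-fibration}, if $\Map(A,f)$ is a weak equivalence, respectively a Kan fibration, for all $A\in\Gamma$.
\end{definition}

Directed paths of $B\otimes K$ are constant in the coordinate $K$. Hence
\begin{equation}\label{eq:linked}
\Map(A,B\otimes K)\cong\Map(A,B)\times\Sing K\qquad(A\text{ linked}).
\end{equation}
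The next lemma shows that linked spaces behave like the orbits of \cite{DK}.

\begin{lemma}\label{lem:cells}
Let $A$ be linked. The functor $\Map(A,-)$ takes every pushout
\[
\begin{tikzcd}
B\otimes\Sph^{n-1}\arrow[r]\arrow[d,hook]&X\arrow[d]\\
B\otimes\D^n\arrow[r]&Y
\end{tikzcd}
\]
to a homotopy pushout. It preserves transfinite compositions of such maps $X\to Y$.
\end{lemma}
\begin{proof}
Form the pushout of the underlying spaces. It contains $|X|$ as a closed subspace, with complement the \emph{open cell} $|B|\times(\D^n\setminus\Sph^{n-1})$. Declare directed the directed paths of $X$ and those of the subspaces $B\times\{z\}$ with $z$ interior. These subspaces are pairwise disjoint and disjoint from $X$, so this is a directed structure. It is saturated because a surjective reparametrization does not change the image, and the clock map is regular. This timed space has the universal property of $Y$. Likewise, a transfinite composition $X_0\to X_\lambda$ is the topological colimit with the union of the directed paths. No directed path leaves a stage $X_\nu$ or enters it from outside.

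Fix $a\in|A|$. The case $n=0$ is that of a disjoint union. For $n\geq1$, define $r:|Y|\to\I$ by $r=1$ on $X$ and $r(b,z)=\|z\|$ on the cell, and put $U=\{r<1\}$, $V=\{r>0\}$. The function $r$ is constant along directed paths, so $rf$ is constant for every morphism $f:A\to Y$. The conditions $f(a)\in U$ and $f(a)\in V$ define an open cover of $\TIMED(A,Y)$. It follows that $\Map(A,Y)$ is the homotopy pushout of
\[
\Map(A,U)\longleftarrow\Map(A,U\cap V)\longrightarrow\Map(A,V).
\]
This square and the square of the statement both map to the square with corners $B\otimes(\D^n\setminus\{0\})$, $B\otimes\D^n$, $V$ and $Y$. By radial deformations, all the comparison maps are homotopy equivalences over the clock. This proves the first assertion.

Let $\lambda$ be a limit ordinal and $f:A\otimes\Delta^k\to X_\lambda$. Suppose that the compact set $f(\{a\}\times\Delta^k)$ meets infinitely many open cells. It then meets a sequence of subspaces $B_i\times\{z_i\}$ lying in distinct open cells. By transfinite induction, each set $\bigcup_{i\geq m}B_i\times\{z_i\}$ is closed. These sets decrease and have empty intersection, which contradicts compactness. Thus $f(\{a\}\times\Delta^k)$ lies in some $X_\nu$ with $\nu<\lambda$. Since $A$ is linked, the whole image of $f$ lies in $X_\nu$.
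\end{proof}

\begin{theorem}\label{thm:model}
The $\Gamma$-equivalences and the $\Gamma$-fibrations define a proper combinatorial simplicial model structure on $\Timed(C)$. Every object is fibrant, and coproducts of objects of $\Gamma$ are cofibrant. The functor
\[
R:X\longmapsto\Map(-,X)|_\Gamma
\]
is a right Quillen equivalence to the category of simplicial presheaves on the simplicial category $\Gamma$, with its projective model structure.
\end{theorem}
\begin{proof}
The simplicial left adjoint $R_!$ of $R$ takes $\Map(-,B)\times K$ to $B\otimes|K|$. It takes the generating cofibrations to the maps $B\otimes\Sph^{n-1}\to B\otimes\D^n$ with $B\in\Gamma$. It takes the generating trivial cofibrations to inclusions of strong deformation retracts over the clock, each obtained by attaching two such cells. Pushouts of these inclusions are again inclusions of strong deformation retracts, and are therefore $\Gamma$-equivalences. By Lemma~\ref{lem:cells}, so are their transfinite compositions. Local presentability gives smallness, and the transfer theorem \cite[Theorem~11.3.2]{Hirschhorn} gives the model structure. It is simplicial because $R$ preserves limits and cotensors.

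Each $\Map(A,X)$ is a singular complex. Hence every object is fibrant, and the structure is right proper. By Lemma~\ref{lem:cells} and the gluing lemma for simplicial sets, the pushout of a $\Gamma$-equivalence along a relative cell complex is a $\Gamma$-equivalence. Passing to retracts gives left properness.

By \eqref{eq:linked}, the unit $P\to RR_!P$ is a weak equivalence for $P=\Map(-,B)\times K$. Lemma~\ref{lem:cells} and induction on cells extend this to every cellular $P$, and then to every cofibrant $P$. Since $R$ preserves and reflects weak equivalences, the adjunction is a Quillen equivalence.
\end{proof}

We denote the underlying $\infty$-category by $\Timed_\Gamma(C)$. For $X$ cofibrant, its mapping spaces are the complexes $\Map(X,Y)$. In particular, cofibrant objects are weakly equivalent exactly when they are homotopy equivalent over the clock.

\section{Globular complexes over the cubical clock}
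\label{sec:complexes}

\subsection{Arcs and subdivisions}

A \emph{complex} $A$ is a cellular $\mathcal M$-multipointed $d$-space; see \cite[Section~8.1]{clocks}. It is the union of a transfinite sequence $(A_\nu)$ which starts from its discrete set of states $A^0$. Each step attaches a globe $\Glob(\D^n)$ along a continuous family of execution paths indexed by $\Sph^{n-1}$, all running from one state $\alpha$ to one state $\beta$. We write $\chi:\D^n\times\I\to|A|$ for the characteristic map of such a cell. The paths $\chi(z,-)$ are its \emph{meridians}; those with $z$ interior are called \emph{arcs}. The complex is \emph{finite} if it has finitely many states and cells. A \emph{weak equivalence} is a map which is bijective on states and induces weak homotopy equivalences on the spaces of execution paths between states.

The space $|A|$ is Hausdorff, the stages $|A_\nu|$ are closed subspaces, and a compact subset meets finitely many cells. The directed space $\Sp(A)$ generated by the execution paths is saturated \cite[Proposition~8.1, Theorem~8.7 and Remark~9.9]{clocks}.

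An arc is injective on $]0,1[$, and every point other than a state lies in the interior of exactly one arc. Boundary meridians are execution paths of earlier stages. By induction, every execution path is a reparametrization of a finite concatenation of arcs \cite[Theorem~6]{Moore3}. A directed path of $\Sp(A)$ therefore moves forward along finitely many arcs and changes arc only at states. The execution paths are exactly the nonconstant directed paths between states. Every complex is the coproduct of its connected components, and $\Sp(A)$ is linked when $A$ is connected.

A \emph{subdivision} is a map of complexes which is a homeomorphism of underlying spaces \cite{GG,natural}. For a finite set $F\subseteq|A|$, let $A_F$ have the same underlying space as $A$, the set of states $A^0\cup F$, and as execution paths the nonconstant directed paths of $\Sp(A)$ between these states. The following facts are known \cite{natural,subdivisions}; we include the short arguments.

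\begin{lemma}\label{lem:subdivision}
A subdivision $f:A\to B$ induces an isomorphism $\Sp(A)\cong\Sp(B)$. For finite $F$, the object $A_F$ is a complex, finite if $A$ is finite, and $A\to A_F$ is a subdivision.
\end{lemma}
\begin{proof}
Let $y$ be an interior point of an arc $m$ of $B$. The point $f^{-1}(y)$ is not a state, so it lies in an arc $m'$ of $A$. The execution path $fm'$ passes through $y$ and hence traverses all of $m$. Thus $f^{-1}m$ is a reparametrized restriction of $m'$, and $f^{-1}$ is directed.

For each cell meeting $F$ in points $\chi(z_i,t_i)$ of its open part, choose a finite CW-decomposition of $\D^n$ relative to $\Sph^{n-1}$ having the $z_i$ as vertices. Replace the cell by the globes of the relative cells, and cut the arc over $z_i$ at the points of $F$. This is a cellular presentation of $A_F$.
\end{proof}

The \emph{cylinder} $\Cyl(A)$ is obtained from $|A|\times\I$ by collapsing $\{u\}\times\I$ for each state $u$. Its execution paths are generated by those of the copies $A\times\{s\}$. It is a complex, with cells indexed by $\D^n\times\{0\}$, $\D^n\times\{1\}$ and $\D^n\times\I$ for each cell of $A$. There are natural maps $i_0,i_1:A\to\Cyl(A)$ and $\pi:\Cyl(A)\to A$.

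\subsection{Clocked complexes}

\begin{definition}
A \emph{clocked complex} is a complex $A$ with a regular map $p:\Sp(A)\to\dS$. A morphism is a map of complexes over $\dS$, or equivalently a morphism of timed spaces which takes states to states. We denote by $\W$ the class of morphisms which are weak equivalences or subdivisions.
\end{definition}

The complexes $A_F$ and $\Cyl(A)$ inherit the clock map of $A$. We abbreviate $\Nat_{\Sp(A)}$ to $\Nat_A$ and $\Map(\Sp A,\Sp B)$ to $\Map(A,B)$. Let
\[
\Map^0(A,B)\subseteq\Map(A,B)
\]
consist of the families which take states to states. Since $B^0$ is discrete, such a family is constant on each state of $A$.

\begin{lemma}\label{lem:natural-cells}
The characteristic maps of a clocked complex can be chosen in the form $\chi:\D^n\times[0,\ell]\to|A|$, with all meridians natural.
\end{lemma}
\begin{proof}
Write $p\chi(z,t)=p(\alpha)+\lambda(z,t)$, where $\lambda$ is real-valued and continuous and $\lambda(z,0)=0$. The values $\lambda(z,1)$ lie in a coset of $\mathbb Z$, so they equal a constant $\ell$. Each $\lambda(z,-)$ is nondecreasing. By regularity, $\chi(z,-)$ is constant on its fibers, and $\lambda(z,-)$ is strictly increasing for $z$ interior. The map $(z,t)\mapsto(z,\lambda(z,t))$ is a quotient map onto $\D^n\times[0,\ell]$ and is bijective over the interior of $\D^n$. Hence $\chi$ factors through it as a continuous map $\chi'$, whose meridians are directed by saturation and are natural. Attaching the cell by $\chi'$ gives the same set, the same final topology, and the same execution paths.
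\end{proof}

We always use such characteristic maps. Extending a morphism $f:\Sp(A_\nu)\to X$ of timed spaces over the next cell then amounts to solving
\begin{equation}\label{eq:extension}
\begin{tikzcd}[column sep=large]
\Sph^{n-1}\arrow[r]\arrow[d,hook]&\Nat_{A_\nu}(\alpha,\beta;\ell)\arrow[d,"f"]\\
\D^n\arrow[r,dashed]&\Nat_X(f\alpha,f\beta;\ell).
\end{tikzcd}
\end{equation}
The same holds for families of morphisms. Conversely, if $\ell>0$ is congruent to $p(\beta)-p(\alpha)$, attaching a globe along a map $\Sph^{n-1}\to\Nat_A(\alpha,\beta;\ell)$ gives a clocked complex.

\begin{lemma}\label{lem:whitehead}
For a morphism $f:A\to B$ of clocked complexes, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $f$ is a weak equivalence.
\item The map $f$ is bijective on states and induces weak homotopy equivalences $\Nat_A(u,v)\to\Nat_B(fu,fv)$ for all states $u,v$.
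\item The map $f$ is a homotopy equivalence for the mapping spaces $\Map^0$.
\end{enumerate}
In particular, $\pi:\Cyl(A)\to A$ belongs to $\W$, and $\Sp$ takes $\W$ to homotopy equivalences over the clock.
\end{lemma}
\begin{proof}
Naturalization identifies (i) with (ii), and (iii) clearly implies (ii). Assume (ii), and let $D$ be a clocked complex. The map $\Map^0(D_0,f)$ is a bijection of discrete sets. By \eqref{eq:extension}, the restriction $\Map^0(D_{\nu+1},A)\to\Map^0(D_\nu,A)$ is a pullback of the Kan fibration
\[
\coprod_{u,v\in A^0}\Sing\bigl(\Nat_A(u,v;\ell)^{\D^n}\bigr)\longrightarrow
\coprod_{u,v\in A^0}\Sing\bigl(\Nat_A(u,v;\ell)^{\Sph^{n-1}}\bigr).
\]
The same holds for $B$, and limit stages give limits of towers of Kan fibrations. By induction, $\Map^0(D,f)$ is a weak equivalence. Taking $D=B$ and then $D=A$ gives a homotopy inverse of $f$. The last assertions follow by contracting $\I$ and from Lemma~\ref{lem:subdivision}.
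\end{proof}

\subsection{Existence and transport of clock maps}

A \emph{grading} of a complex consists of a function $\theta:A^0\to\mathbb R/\mathbb Z$ and a positive real length $\ell(\gamma)$ for each execution path $\gamma$. The length is required to be constant on path components of the execution path spaces, additive under concatenation, and congruent to $\theta(\gamma(1))-\theta(\gamma(0))$. A regular map to $\dS$ induces a grading.

\begin{lemma}\label{lem:grading}
Every grading is induced by a regular map to $\dS$.
\end{lemma}
\begin{proof}
Start with $p=\theta$ on the states and extend cell by cell. All meridians of a new cell $\chi:\D^n\times\I\to|A|$ have the same length $\ell$. For $z\in\Sph^{n-1}$, write $p\chi(z,t)=\theta(\alpha)+\lambda(z,t)$, where $\lambda$ is continuous and $\lambda(z,-)$ increases weakly from $0$ to $\ell$. Put
\[
p\chi(rz,t)=\theta(\alpha)+r\lambda(z,t)+(1-r)\ell t\qquad(r\in\I).
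\]
For $n=0$, use $\theta(\alpha)+\ell t$. Along every arc the lift is strictly increasing, so $p$ is directed and regular. It gives the prescribed length to arcs, and hence to all execution paths.
\end{proof}

\begin{proposition}\label{prop:transport}
Let $f:A\to B$ be a weak equivalence of complexes, and suppose that one of them is clocked. Then the other has a clock map for which there is a weak equivalence of clocked complexes $A\to B$.
\end{proposition}
\begin{proof}
The map $f$ induces a bijection between gradings. By Lemma~\ref{lem:grading}, we may assume that both complexes are clocked and that $f$ preserves their gradings. We construct a morphism $f'$ which agrees with $f$ on states and satisfies
\[
f'\gamma=\nat(f\gamma)
\]
for every natural execution path $\gamma$. On a new cell, the continuous family $z\mapsto\nat(f\chi(z,-))$ solves \eqref{eq:extension}, by the induction hypothesis on the boundary. The displayed identity then holds for arcs, and for their concatenations since $\nat$ commutes with concatenation. It exhibits $\Nat_A(u,v)\to\Nat_B(fu,fv)$ as a composite of weak homotopy equivalences. Apply Lemma~\ref{lem:whitehead}.
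\end{proof}

The next criterion is an elementary analogue of the theorems of Schwartzman and Fried on cross sections of flows \cite{Schwartzman,Fried}. It shows that the winding number obstruction of \cite[Proposition~8.16]{clocks} is the only one.

\begin{proposition}\label{prop:criterion}
A finite complex $A$ admits a regular map to $\dS$ if and only if no nonempty finite sum of execution loops vanishes in $H_1(|A|;\mathbb Q)$.
\end{proposition}
\begin{proof}
A regular map gives every execution loop a positive winding number, which proves necessity. For each cell $e$, let $[e]\in H_1(|A|,A^0;\mathbb Q)$ be the common class of its meridians. By Gordan's alternative over $\mathbb Q$, either a linear form is positive on all the $[e]$, or $\sum n_e[e]=0$ for natural numbers $n_e$ which are not all zero.

In the first case, scale the form so that its values on the $[e]$ are integers. Together with $\theta=0$ it defines a grading, and Lemma~\ref{lem:grading} applies. In the second case, take $n_e$ copies of an arc of each cell $e$. The boundary of their sum vanishes in $H_0(A^0;\mathbb Q)$, so as many of them enter each state as leave it. They can therefore be assembled into execution loops. The sum of these loops vanishes because $H_1(|A|;\mathbb Q)\to H_1(|A|,A^0;\mathbb Q)$ is injective.
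\end{proof}

\section{The localization theorem}
\label{sec:localization}

\subsection{Collapsing a neighborhood of the states}

A subset $O$ of a clocked complex is \emph{fiberwise open} if $O\cap p^{-1}(\theta)$ is open in $p^{-1}(\theta)$ for every $\theta\in\mathbb R/\mathbb Z$. The following construction adapts the standard neighborhoods of subcomplexes \cite[Appendix]{Hatcher} to the fibers of the clock map.

\begin{lemma}[Collapse]\label{lem:collapse}
Let $B$ be a clocked complex with finitely many states. There is a homotopy $(c_s)_{s\in\I}$ over the clock, starting at the identity of $\Sp(B)$ and fixing the states, with the following property. Every fiberwise open set $O\supseteq B^0$ contains a fiberwise open set $U\supseteq B^0$ such that
\[
c_s(U)\subseteq U\quad(s\in\I),\qquad c_1(U)=B^0.
\]
\end{lemma}
\begin{proof}
Define $c$ by induction on cells. It is stationary on the states and on the cells with $n=0$. Let $\chi:\D^n\times[0,\ell]\to|B|$ be a new cell with $n\geq1$. For $z\in\Sph^{n-1}$ and $r\in\I$, put $a=(1+3s)r$ and
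\begin{equation}\label{eq:collapse}
c_s\chi(rz,t)=
\begin{cases}
\chi(az,t),&a\leq1,\\
c_{\min(s,\,a-1)}\chi(z,t),&a\geq1.
\end{cases}
\end{equation}
The two expressions agree when $a=1$. For $r=1$ they give the homotopy already defined, and for $s=0$ they give $\chi(rz,t)$. Each meridian is sent to a natural path with the same endpoints and length. Thus \eqref{eq:collapse} extends the homotopy over the cell.

Put $Z=p^{-1}(p(B^0))$ and $Z_\nu=Z\cap|B_\nu|$. The set $Z$ is a finite disjoint union of closed fibers, so a subset of $Z$ is fiberwise open exactly when it is open in $Z$. For a new cell, $\chi^{-1}(Z)=\D^n\times T$ with $T\subseteq[0,\ell]$ finite. Since $Z$ is closed, $Z_{\nu+1}$ is a quotient of $Z_\nu\sqcup(\D^n\times T)$, and the topology at limit stages is final.

We construct sets
\[
B^0\subseteq U_\nu\subseteq K_\nu\subseteq O\cap Z_\nu,
\]
with $U_\nu$ open and $K_\nu$ closed in $Z_\nu$, which grow only by points of the new open cells. Start with $U_0=K_0=B^0$. Take unions at limit stages, and add nothing for a cell with $n=0$. For $n\geq1$, the set
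\[
E=\{(z,t)\in\Sph^{n-1}\times T\mid\chi(z,t)\in K_\nu\}
\]
is compact, and $\chi^{-1}(O)\cap(\D^n\times T)$ is an open neighborhood of it in $\D^n\times T$. Choose $\epsilon\in\,]0,1/2]$ such that $\chi(rz,t)\in O$ for $(z,t)\in E$ and $1-\epsilon\leq r\leq1$. Put
\[
\begin{aligned}
K_{\nu+1}&=K_\nu\cup\{\chi(rz,t)\mid\chi(z,t)\in K_\nu,\ 1-\epsilon\leq r\leq1\},\\
U_{\nu+1}&=U_\nu\cup\{\chi(rz,t)\mid\chi(z,t)\in U_\nu,\ 1-\epsilon<r\leq1\}.
\end{aligned}
\]
Their inverse images contain all of $\D^n\times\{0,\ell\}$. Over the other values of $t\in T$, they are a closed collar over a closed set and an open collar over an open set, respectively. This completes the induction; let $U=\bigcup_\nu U_\nu$.

Let $x=\chi(rz,t)$ be a point added to $U_{\nu+1}$. If $a\leq1$, then $c_s(x)\in U_{\nu+1}$ because $a\geq r$. If $a\geq1$, then $c_s(x)\in U_\nu$ by induction. For $s=1$ we have $a=4r>2$, so $c_1(x)=c_1\chi(z,t)$, which is a state by induction.
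\end{proof}

\subsection{Mapping spaces in the localization}

We use Lurie's Seifert--van Kampen theorem \cite[Theorem~A.3.1]{HA} in the following form. Let $U\mapsto T_U$ be an order-preserving map from a poset $\mathcal U$ to the open subsets of a space $T$. If the poset $\{U\mid x\in T_U\}$ is weakly contractible for every $x\in T$, then
\begin{equation}\label{eq:svk}
\hocolim_{U\in\mathcal U}\Sing T_U\longrightarrow\Sing T
\end{equation}
is a weak equivalence.

Let $\K$ be an essentially small full subcategory of the clocked complexes with finitely many states, closed under $\Cyl$ and under the operations $A\mapsto A_F$. Both $\K_f$ and $\K_c$ are examples. By Lemma~\ref{lem:whitehead}, $\Sp$ induces a functor from $\K[\W^{-1}]$ to the homotopy coherent nerve of the simplicial category $\Timed(\dS)$.

\begin{theorem}[Localization]\label{thm:localization}
For all $A,B\in\K$, the induced map
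\[
\Map_{\K[\W^{-1}]}(A,B)\longrightarrow\Sing\TIMED(\Sp A,\Sp B)
\]
is a weak equivalence.
\end{theorem}
\begin{proof}
Work in the $\infty$-category of presheaves of spaces on the ordinary category $\K$. Call a presheaf \emph{local} if it takes $\W$ to equivalences. The local presheaves are the presheaves on $\K[\W^{-1}]$, and their inclusion has a left adjoint $L$. If $h_B$ is represented by $B$, then $Lh_B$ is represented by $B$ in $\K[\W^{-1}]$. The presheaf $M_B=\Map(-,B)$ is local, and the map of the statement is the map $Lh_B\to M_B$ induced by the inclusion $h_B\to M_B$. It suffices to prove that $L$ inverts this inclusion.

\smallskip\noindent
\emph{Step 1: $L$ inverts $h_B\to\Map^0(-,B)$.} This is the usual argument for a singular functor, as in \cite[Section~2.3]{MV}. Let $Y_n$ be the presheaf of sets of $n$-simplices of $\Map^0(-,B)$. Then $Y_0=h_B$, and $\Map^0(-,B)$ is the colimit of the simplicial object $Y_\bullet$. It suffices to show that $L$ inverts the degeneracy $\sigma:Y_0\to Y_n$.

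Evaluation at a vertex $\tau_0$ gives $\rho:Y_n\to Y_0$ with $\rho\sigma=\id$. The formula
\[
k(f)([x,s],\tau)=f\bigl(x,(1-s)\tau+s\tau_0\bigr)\qquad(x\in|A|,\ s\in\I,\ \tau\in\Delta^n)
\]
is well defined because $f$ is constant on each state. It gives a natural map $k:Y_n\to Y_n\circ\Cyl$ with $i_0^*k=\id$ and $i_1^*k=\sigma\rho$. The maps $i_0^*,i_1^*:(LY_n)\circ\Cyl\to LY_n$ are both left inverse to the equivalence $\pi^*$, so they are homotopic. For the unit $\eta:Y_n\to LY_n$, we obtain $\eta\simeq\eta\sigma\rho$. Hence $L(\sigma\rho)\simeq\id$, and $L\sigma$ is an equivalence.

\smallskip\noindent
\emph{Step 2: local models.} Call a fiberwise open set $U\subseteq|B|$ \emph{collapsible} if there are a finite set $F$ and a homotopy $c$ such that $U$ and $c$ satisfy the conclusion of Lemma~\ref{lem:collapse} for $B_F$. Such a set contains $B^0\cup F$. For $A\in\K$, put
\[
T_U(A)=\{f\in\TIMED(\Sp A,\Sp B)\mid f(A^0)\subseteq U\},\qquad M_U(A)=\Sing T_U(A).
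\]
Morphisms of $\K$ preserve states, so $M_U$ is a subpresheaf of $M_B$ containing $h_B$. The inclusion $h_B\to M_U$ factors as
\[
h_B\longrightarrow h_{B_F}\longrightarrow\Map^0(-,B_F)\longrightarrow M_U.
\]
The functor $L$ inverts the first map because $B\to B_F$ belongs to $\W$, and the second by Step~1. The third is an objectwise homotopy equivalence. Indeed, composition with $c_1$ maps $M_U$ into $\Map^0(-,B_F)$, and composition with $c_s$ preserves both presheaves. Thus $L$ inverts $h_B\to M_U$.

\smallskip\noindent
\emph{Step 3: assembly.} Order the set $\mathcal U$ of collapsible sets by inclusion. For a finite set $\Phi\subseteq|B|$, put $\mathcal U_\Phi=\{U\in\mathcal U\mid\Phi\subseteq U\}$. Lemma~\ref{lem:collapse} for $B_\Phi$ shows that $\mathcal U_\Phi$ is nonempty. Applied with $O=U_1\cap U_2$, it shows that any two elements $U_1,U_2$ have a lower bound in $\mathcal U_\Phi$. Hence $\mathcal U_\Phi$ is weakly contractible. In particular, so is $\mathcal U=\mathcal U_\varnothing$.

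Evaluation at a state $u$ of $A$ is a continuous map from $\TIMED(\Sp A,\Sp B)$ to the fiber of $B$ over $p(u)$. Since $A^0$ is finite, $T_U(A)$ is open. A morphism $f$ belongs to $T_U(A)$ exactly when $U\in\mathcal U_{f(A^0)}$. By \eqref{eq:svk}, $\hocolim_U M_U\to M_B$ is an objectwise equivalence. The inclusion $h_B\to M_B$ is therefore the composite
\[
h_B\simeq\hocolim_{U\in\mathcal U}h_B\longrightarrow\hocolim_{U\in\mathcal U}M_U\simeq M_B.
\]
The functor $L$ preserves colimits, so it inverts the middle map by Step~2.
\end{proof}

\begin{corollary}\label{cor:embedding}
Let $\Gamma$ be a set of linked timed spaces containing, up to isomorphism, every $\Sp(A)$ with $A\in\K_c$. Then $\Sp(A)$ is cofibrant for every $A\in\K_f$, and
\[
\Sp:\K_f[\W^{-1}]\longrightarrow\Timed_\Gamma(\dS)
\]
is fully faithful. If $\Gamma$ contains no other object, then $X\mapsto\Map(\Sp(-),X)$ identifies $\Timed_\Gamma(\dS)$ with the $\infty$-category of presheaves of spaces on $\K_c[\W^{-1}]$.
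\end{corollary}
\begin{proof}
Each $\Sp(A)$ is a coproduct of objects of $\Gamma$, so it is cofibrant. Theorem~\ref{thm:localization} for $\K_f$ gives full faithfulness. In the second situation, the same theorem for $\K_c$ identifies $\K_c[\W^{-1}]$ with the homotopy coherent nerve of $\Gamma$. Apply Theorem~\ref{thm:model} and \cite[Proposition~4.2.4.4]{HTT}.
\end{proof}

\begin{remark}
The realization of a connected precubical set is linked. Adding those of the finite ones to $\Gamma$ makes all finite cubical realizations cofibrant without affecting the embedding.
\end{remark}

\begin{remark}
Taking path components describes the ordinary localization of $\K_f$. Every morphism in it is a fraction $A\to B_F\leftarrow B$. Two fractions are equal exactly when the associated directed maps are homotopic over the clock.
\end{remark}

\begin{remark}\label{rem:globular-clock}
The circle cannot be replaced by an arbitrary clock. Let $A$ be the finite complex of \cite[Proposition~8.16]{clocks}, in which a globe $\Glob(\D^1)$ joins a loop $a$ to its double $a*_Na$. Let $p:\Sp(A)\to C$ be regular; the globular clock admits such a map \cite[Theorem~8.13]{clocks}. The two boundary meridians of $\Glob(\D^1)$ are segments over $C$ with clock paths $c=pa$ and $c*_Nc$. Their inclusions in the globe are weak equivalences of complexes over $C$.

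If both became homotopy equivalences over $C$, we would have $c*_Nc=c\psi$ for some nondecreasing $\psi:\I\to\I$. Let $V$ be the truncated variation of \cite[Section~5]{clocks}, at a level for which $0<V(c)<\infty$. Comparison of partitions gives the contradiction
\[
2V(c)\leq V(c*_Nc)=V(c\psi)\leq V(c).
\]
\end{remark}

\section{Weak equivalence and dihomotopy}
\label{sec:dihomotopy}

An isomorphism in a localization need not come from a zigzag of inverted maps. We now construct such a zigzag from a homotopy equivalence over the clock. In the three lemmas of this section, complexes are clocked and have finitely many states, with no restriction on the number of cells. We write $A\sim B$ if a finite zigzag in $\W$ of such complexes joins $A$ to $B$.

\begin{definition}
A state $x$ of $A$ is \emph{neutral} if there are states $u,v$ and paths $e\in\Nat_A(u,x)$, $e'\in\Nat_A(x,v)$ such that, for every state $w$, the maps
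\[
\begin{aligned}
\Nat^+_A(w,u)&\longrightarrow\Nat_A(w,x),&\delta&\longmapsto\delta e,\\
\Nat^+_A(v,w)&\longrightarrow\Nat_A(x,w),&\delta&\longmapsto e'\delta
\end{aligned}
\]
are weak homotopy equivalences.
\end{definition}

\begin{lemma}\label{lem:neutral}
Let $f:\Sp(A)\to\Sp(B)$ and $g:\Sp(B)\to\Sp(A)$ be morphisms of timed spaces. Suppose that $\phi=gf$ is homotopic to the identity over the clock by a homotopy fixing the states. If $x$ is a state and $f(x)$ is not a state, then $x$ is neutral.
\end{lemma}
\begin{proof}
The point $f(x)$ is interior to an arc of $B$. Any two natural paths of positive length ending at $f(x)$ therefore agree on a terminal segment. The image under $g$ of one of them is a nonconstant directed path ending at $x$, so some arc of $A$ ends at $x$.

Let $\gamma$ range over the natural execution paths ending at $x$. Any two of the paths $\phi\gamma$ agree on a terminal segment. Each is a concatenation of arcs, and distinct arcs have disjoint interiors. Hence they all end with the same arc $e$, say from $u$ to $x$. Restriction to an initial segment gives continuous maps
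\[
\sigma:\Nat_A(w,x)\longrightarrow\Nat_A^+(w,u),\qquad\phi\gamma=\sigma(\gamma)\,e.
\]
Since $\phi$ preserves lengths, $\sigma(e)$ has length zero and $\phi e=e$. It follows that $\sigma(\delta e)=\phi\delta$. Both composites of $\sigma$ with $\delta\mapsto\delta e$ are thus induced by $\phi$, and so are homotopic to identities. Reversing time gives $e'$.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigidity}
If $A$ has no neutral state, every homotopy $(H_s)$ over the clock starting at the identity of $\Sp(A)$ fixes the states.
\end{lemma}
\begin{proof}
There is a largest $s_0$ such that $H_s$ fixes the states for all $s\leq s_0$. Suppose $s_0<1$, and take $c$ and $U$ from Lemma~\ref{lem:collapse} with $O=|A|$. Each path $s\mapsto H_s(x)$ stays in one fiber of the clock map. Hence there is $s_1>s_0$ such that $H_s(A^0)\subseteq U$ for $s\leq s_1$.

For a state $x$, the path $s\mapsto c_1H_s(x)$ on $[0,s_1]$ takes values in $A^0$, so it is constant. For $s\leq s_1$, the homotopy $c$ followed by $(c_1H_t)_{t\leq s}$ therefore joins the identity to $c_1H_s$ while fixing the states. Apply Lemma~\ref{lem:neutral} with $f=H_s$ and $g=c_1$. It shows that $H_s(x)$ is a state for all $s\leq s_1$, and then $H_s(x)=x$ by continuity. This contradicts the choice of $s_0$.
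\end{proof}

A \emph{circle of length $m$}, for an integer $m\geq1$, is a clocked complex whose timed space is isomorphic to the covering $\mathbb R/m\mathbb Z\to\mathbb R/\mathbb Z$. Two circles of the same length have isomorphic subdivisions. The length is the number of points in a fiber, and these fibers are discrete, so circles which are homotopy equivalent over the clock have the same length.

\begin{lemma}\label{lem:removal}
Let $A$ be connected and have a neutral state $x$. Then $A\sim D$, where $D$ is a circle or has fewer states than $A$.
\end{lemma}
\begin{proof}
Let $e$ and $e'$ be as in the definition. Suppose first that $u=x$. Then $\Nat_A(w,x;\ell)$ is empty for $0<\ell<|e|$ and is weakly equivalent to $\Nat_A(w,x;\ell-|e|)$ for $\ell\geq|e|$. By iteration, it is weakly contractible when $w=x$ and $\ell$ is a multiple of $|e|$, and empty otherwise. Since $\Nat_A^+(v,x)\simeq\Nat_A(x,x)$ is nonempty, $v=x$. The dual argument shows that $\Nat_A(x,w)$ is empty for $w\ne x$. By connectedness, $x$ is the only state. The map from a circle with one state and one arc, sending the arc to $e$, is then a weak equivalence by Lemma~\ref{lem:whitehead}. The case $v=x$ is symmetric.

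Suppose now that $u,v\in S=A^0\setminus\{x\}$. Let $D^{(0)}$ have the states $S$ and one arc $a$ from $u$ to $v$, of length $|e|+|e'|$. Map it to $A$ by the inclusion of $S$ and by $a\mapsto ee'$. Given $D^{(k)}\to A$, obtain $D^{(k+1)}\to A$ by attaching one cell for each commutative square
\[
\begin{tikzcd}[column sep=large]
\Sph^{n-1}\arrow[r]\arrow[d,hook]&\Nat_{D^{(k)}}(w,w';\ell)\arrow[d]\\
\D^n\arrow[r]&\Nat_A(w,w';\ell)
\end{tikzcd}
\qquad(w,w'\in S,\ \ell>0).
\]
Let $h:D\to A$ be the union. A sphere of natural paths of a given length sweeps out a compact set, so it lies in some $D^{(k)}$. Hence $\Nat_D(w,w')\to\Nat_A(w,w')$ is a trivial Serre fibration for $w,w'\in S$.

Cut $a=a_1a_2$ at the point $y=a(|e|)$, and put $D'=D_{\{y\}}$. The morphism $h:D'\to A$ is bijective on states, with $h(y)=x$. Every natural execution path of $D'$ ending at $y$ ends with $a_1$. For every state $w$ of $D'$, we obtain a commutative square
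\[
\begin{tikzcd}[column sep=huge]
\Nat^+_{D'}(w,u)\arrow[r,"\delta\mapsto\delta a_1","\cong"']\arrow[d,"h"']&\Nat_{D'}(w,y)\arrow[d,"h"]\\
\Nat^+_A(hw,u)\arrow[r,"\delta\mapsto\delta e","\simeq"']&\Nat_A(hw,x).
\end{tikzcd}
\]
For $w\in S$ the left map is a weak homotopy equivalence, and so is the right one. The dual square treats the pairs $(y,w)$ with $w\in S$. In particular it treats $(y,u)$, so the displayed square with $w=y$ treats $(y,y)$. By Lemma~\ref{lem:whitehead}, $D'\to A$ is a weak equivalence. The zigzag $D\to D'\to A$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:zigzag}
Two clocked complexes $A,B$ with finitely many states satisfy $A\sim B$ if and only if $\Sp(A)$ and $\Sp(B)$ are homotopy equivalent over the clock.
\end{theorem}
\begin{proof}
Necessity is part of Lemma~\ref{lem:whitehead}. A homotopy equivalence matches the connected components, so for sufficiency we may assume that $A$ and $B$ are connected. We may also replace each by a complex with the least number of states in its class for $\sim$. Choose homotopy inverse morphisms $f:\Sp(A)\to\Sp(B)$ and $g:\Sp(B)\to\Sp(A)$.

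Suppose that neither complex has a neutral state. By Lemma~\ref{lem:rigidity}, the homotopies from the identities to $gf$ and $fg$ fix the states. By Lemma~\ref{lem:neutral}, $f$ and $g$ take states to states. Hence $f$ is a weak equivalence of clocked complexes, by Lemma~\ref{lem:whitehead}.

Otherwise, say that $A$ has a neutral state. By minimality and Lemma~\ref{lem:removal}, we may replace $A$ by a circle and choose $f$ and $g$ anew. The states of a circle can be changed by subdivisions, so we may give it a single state outside the finite set $g(B^0)$. If $B$ had no neutral state, Lemma~\ref{lem:rigidity} would show that the homotopy from the identity to $fg$ fixes $B^0$. Lemma~\ref{lem:neutral} would then make every state of $B$ neutral, which is absurd. Thus $B$ has a neutral state, and by minimality it is also equivalent to a circle. The two circles have the same length, so $A\sim B$.
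\end{proof}

\begin{corollary}\label{cor:dihomotopy}
Let $\Gamma$ be as in Corollary~\ref{cor:embedding}, let $A$ be a finite clocked complex, and let $B$ be a finite complex. Then $A$ and $B$ are dihomotopic if and only if $B$ has a regular map to $\dS$ for which $\Sp(A)$ and $\Sp(B)$ are weakly equivalent.
\end{corollary}
\begin{proof}
Given a zigzag of weak equivalences and subdivisions of complexes, transport the clock map of $A$ along it by Proposition~\ref{prop:transport} and Lemma~\ref{lem:subdivision}. These results need no finiteness hypothesis on the intermediate complexes. We obtain a zigzag in $\W$, and hence a homotopy equivalence over the clock. Conversely, $\Sp(A)$ and $\Sp(B)$ are fibrant and cofibrant. If they are weakly equivalent, they are homotopy equivalent over the clock, and Theorem~\ref{thm:zigzag} applies.
\end{proof}

\begin{remark}
The zigzag of Theorem~\ref{thm:zigzag} may pass through complexes with infinitely many cells. Every invariant of weak equivalences and subdivisions of complexes is therefore an invariant of weak equivalence in $\Timed_\Gamma(\dS)$ on finite clocked complexes. This applies to the branching and merging homologies and to the underlying homotopy type \cite{subdivisions}. The directed segment is not contracted: it is cofibrant and has no morphism to a point.
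\end{remark}

\begin{thebibliography}{99}

\bibitem{DK} W.~G. Dwyer and D.~M. Kan, \emph{Singular functors and realization functors}, Indag. Math. 46 (1984), 147--153.

\bibitem{Elmendorf} A.~D. Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math. Soc. 277 (1983), 275--284.

\bibitem{Fried} D. Fried, \emph{The geometry of cross sections to flows}, Topology 21 (1982), 353--371.

\bibitem{nonexistence} P. Gaucher, \emph{Flow does not model flows up to weak dihomotopy}, Appl. Categ. Structures 13 (2005), 371--388.

\bibitem{hocont} P. Gaucher, \emph{Inverting weak dihomotopy equivalence using homotopy continuous flow}, Theory Appl. Categ. 16 (2006), 59--83.

\bibitem{Moore3} P. Gaucher, \emph{Homotopy theory of Moore flows (III)}, North-West. Eur. J. Math. 10 (2024), 55--113.

\bibitem{natural} P. Gaucher, \emph{Natural homotopy of multipointed $d$-spaces}, arXiv:2404.18693.

\bibitem{subdivisions} P. Gaucher, \emph{Globular subdivisions are dihomotopy equivalences}, arXiv:2502.11773.

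\bibitem{clockmap} P. Gaucher, \emph{Regular clock maps and trace spaces}, arXiv:2606.02478.

\bibitem{clocks} P. Gaucher, \emph{Saturated directed spaces and generalized clocks}, arXiv:2609.35353.

\bibitem{fundamental} P. Gaucher, \emph{A model structure for the fundamental category}, arXiv:2611.30197.

\bibitem{GG} P. Gaucher and E. Goubault, \emph{Topological deformation of higher dimensional automata}, Homology Homotopy Appl. 5 (2003), no.~2, 39--82.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Henry} S. Henry, \emph{Minimal model structures}, arXiv:2011.13408.

\bibitem{Hirschhorn} P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Hovey} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{JT} A. Joyal and M. Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007), 277--326.

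\bibitem{Kahl} T. Kahl, \emph{Relative directed homotopy theory of partially ordered spaces}, J. Homotopy Relat. Struct. 1 (2006), 79--100.

\bibitem{KN} S. Krishnan and P.~R. North, \emph{A Hurewicz model structure for directed topology}, arXiv:1911.02204.

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{MV} F. Morel and V. Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{Raussen} M. Raussen, \emph{Trace spaces in a pre-cubical complex}, Topology Appl. 156 (2009), 1718--1728.

\bibitem{Schwartzman} S. Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

\bibitem{Stong} R.~E. Stong, \emph{Finite topological spaces}, Trans. Amer. Math. Soc. 123 (1966), 325--340.

\end{thebibliography}

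\end{document}
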